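# Exact sum rule and persistence of heat capacity oscillations in confined ideal Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat capacity of a strongly confined ideal Fermi gas oscillates irregularly with particle number $N$. We show that its integral over $N$ is exactly a sum over pairs of levels, for any spectrum and temperature. We then determine what remains of the oscillations at fixed confinement as $N\to\infty$. In a square, the heat capacity tends to zero for almost all $N$, although its mean is positive. At weak confinement this mean is the Sommerfeld value minus $k_B/\pi$. In three dimensions every rectangular box is classified. If some ratio of squared sides is irrational, the Sommerfeld law holds for almost all $N$. Otherwise the ratio of the heat capacity to the Sommerfeld value has an explicit continuous limit distribution that fills the positive axis. The change between the two behaviors occurs at a relative deformation of order $k_BT/E_F$.

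## I. Introduction

The effect of level discreteness on electronic heat capacity has been studied since the work of Fröhlich and Kubo, usually with equally spaced or random levels [1–3]. Aydin and Sisman [4] considered the actual spectrum of a rectangular box. They found steps in the relation between particle number and chemical potential, and irregular peaks in the heat capacity in two and three dimensions. These peaks were computed numerically and attributed to the states closest to the Fermi line or surface.

Their later half-vicinity model [5] approximates the peaks by finite sums. It separates stationary and oscillatory regimes by a criterion that depends smoothly on the side lengths. Canonical computations have followed the oscillations to tens of thousands of particles [6], and semiclassical theory describes their variance [7]. For disordered samples, an expansion valid at temperatures above the level spacing relates the mean canonical heat capacity to level correlations [8]. To our knowledge, these works do not give the exact mean or the distribution of the peaks in a given box. Nor do they decide whether the peaks survive, relative to the continuum value, at large particle number.

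In this paper these questions are answered at arbitrary fixed temperature. The starting point is an exact sum rule, Eq. (5). It gives the mean heat capacity of Diophantine rectangles and of the square, Eqs. (13) and (16). For the square, Eq. (19) shows that the whole mean comes from a vanishing fraction of particle numbers. For every three-dimensional box we obtain the limit distribution and the mean, Eqs. (27)–(29). The oscillations persist precisely when the squared sides are commensurate.

The two-dimensional results use arithmetic theorems from Refs. [9–11], stated where needed. The three-dimensional derivation adapts the circle method of Davenport and Heilbronn [12] and the almost periodic approach to lattice point statistics [13]. The pair correlation of incommensurate three-dimensional boxes is already known, at fixed separation [14] and, under Diophantine conditions, at the mean level spacing [15]. The random degeneracy used for commensurate boxes is the classical singular series [16]. An arithmetic probability model for the cube also appears in Ref. [17]. The contribution here is the sum rule and the thermodynamic laws.

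## II. Sum Rule and Discrete Nature of Heat Capacity in a Confined Ideal Fermi Gas

We use the model of Ref. [4]. Spin is omitted, and energies are measured in units of $k_BT$. The levels of a $d$-dimensional box are

$$\varepsilon=\sum_{n=1}^d(\alpha_ni_n)^2,\qquad i_n=1,2,\dots,\qquad \alpha_n=\frac{\pi\hbar}{L_n\sqrt{2mk_BT}}. \tag{1}$$

For $d<3$ the remaining directions are frozen in their ground state. List the levels with multiplicity as $\varepsilon_1\le\varepsilon_2\le\cdots$. With $\Lambda=\mu/k_BT$, $f(u)=1/(e^u+1)$ and $w=f(1-f)$, define

$$N=\sum_jf(\varepsilon_j-\Lambda),\qquad M_k=\sum_j(\varepsilon_j-\Lambda)^kw(\varepsilon_j-\Lambda). \tag{2}$$

The slope of the $N$–$\Lambda$ staircase is $dN/d\Lambda=M_0$. The heat capacity at fixed $N$, in units of $k_B$, is Eq. (14) of Ref. [4]:

$$C=M_2-\frac{M_1^2}{M_0}=\min_E\sum_j(\varepsilon_j-E)^2w(\varepsilon_j-\Lambda). \tag{3}$$

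The denominator in Eq. (3) is exactly the Jacobian $dN/d\Lambda$. Therefore

$$C\,dN=(M_0M_2-M_1^2)\,d\Lambda=\sum_{j<l}(\varepsilon_l-\varepsilon_j)^2w(\varepsilon_j-\Lambda)w(\varepsilon_l-\Lambda)\,d\Lambda. \tag{4}$$

All terms are nonnegative, so they may be integrated separately. For $0\le s\le1/2$ this gives the **sum rule**

$$\int_0^\infty e^{-s\Lambda}C\,dN=\sum_{j<l}e^{-s(\varepsilon_j+\varepsilon_l)/2}\,\kappa_s(\varepsilon_l-\varepsilon_j), \tag{5}$$

where $\kappa_s(u)=u^2\int w(v+u/2)\,w(v-u/2)\,e^{-sv}dv$. No property of the box has been used.

Below, $\lesssim$ means an inequality up to a constant, which may depend on the $\alpha_n$. Since $w(u)\le e^{-|u|}$, we have $\kappa_s(u)\lesssim e^{-|u|/2}$ uniformly in $s$. Also $\kappa_s\to\kappa\equiv\kappa_0$ locally uniformly as $s\to0$.

The product of the two $w$ factors is $\tfrac14[\cosh v+\cosh(u/2)]^{-2}$. Differentiating $\int dv/(\cosh v+\cosh b)=2b/\sinh b$ with respect to $b$ gives

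$$\kappa(u)=u^2\,\frac{u\coth(u/2)-2}{4\sinh^2(u/2)}=u^2\sum_{l\ge1}(l^2u-2l)e^{-lu}\qquad(u>0). \tag{6}$$

Termwise integration for $\operatorname{Re}z>0$ gives the Mellin transform

$$\tilde\kappa(z)=\int_0^\infty\kappa(u)u^{z-1}du=z\,\Gamma(z+2)\,\zeta(z+1). \tag{7}$$

Thus $\tilde\kappa(1)=\pi^2/3$, $\tilde\kappa(0)=1$ and $\tilde\kappa(-1)=1/2$. The only poles are simple ones at $z=-2,-4,\dots$.

The continuum densities of states are

$$\rho=\frac{\pi}{4\alpha_1\alpha_2}\quad(d=2),\qquad \rho(\Lambda)=\frac{\pi\sqrt\Lambda}{4\alpha_1\alpha_2\alpha_3}\quad(d=3). \tag{8}$$

The Sommerfeld value is $C_S(N)=\pi^2\rho(\Lambda_F)/3$, where $N=\int_0^{\Lambda_F}\rho\,d\Lambda$. Weyl's law gives $\Lambda/\Lambda_F\to1$.

We will average over $N\le X$, and write $Y=\Lambda(X)$. "Almost all $N$" means a set of integers whose fraction in $[1,X]$ tends to one. Three observations, for $d=2,3$, make such averages tractable.

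*Sampling.* The uniform measure on $0<N\le X$ is $dN=\sum_jw(\varepsilon_j-\Lambda)\,d\Lambda$ restricted to $\Lambda\le Y$. Replacing this restriction by $\varepsilon_j\le Y$ changes the measure in total variation by $\sum_jf(|\varepsilon_j-Y|)$, which is $o(X)$ by Weyl's law. A uniform real $N$ is therefore asymptotically obtained by choosing a level $\varepsilon_j\le Y$ uniformly and setting $\Lambda=\varepsilon_j+V$. Here $V$ is independent of the level and has density $w$.

*Rounding.* Since $|w'|\le w$, a shift of $\Lambda$ by $\delta$ changes each weight in Eq. (3) by at most a factor $e^{|\delta|}$. The same then holds for $M_0$ and $C$, so

$$\left|\frac{dM_0}{dN}\right|\le1,\qquad\left|\frac{d\ln C}{dN}\right|\le\frac1{M_0}. \tag{9}$$

Rounding $N$ up to an integer changes $\ln C$ by at most $1/(M_0-1)$ when $M_0>1$.

*Sums and integrals.* For even $k$, Weyl's law gives $\int_{-\infty}^YM_k\,d\Lambda\sim X\int u^kw\,du$. Together with Eq. (9) and $C\le M_2$, this yields

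$$\left|\sum_{N=1}^XC(N)-\int_0^XC\,dN\right|\le\int_0^X\frac{C}{M_0}\,dN\le\left(\frac{\pi^2}{3}+o(1)\right)X. \tag{10}$$

### A. 1D Fermi Gas

Setting $s=0$ in Eq. (5) gives

$$\int_0^\infty C\,dN=\sum_{l>j\ge1}\kappa\big(\alpha_1^2(l^2-j^2)\big). \tag{11}$$

The sum converges, because $l^2-j^2=h$ has at most $h$ solutions. Reference [4] observed that the degenerate one-dimensional gas has almost no heat capacity. Equation (11) shows that even the total over all fillings is finite, and gives its value.

### B. 2D Fermi Gas

#### 1. Sommerfeld Mean in Diophantine Rectangles

Suppose that $|\alpha_1^2/\alpha_2^2-b/q|\ge c\,q^{-A}$ for some $c,A>0$ and all fractions $b/q$. This holds for almost every aspect ratio, and for every irrational algebraic value of $\alpha_1^2/\alpha_2^2$. The levels are then simple. Eskin, Margulis and Mozes [10] proved that, for fixed $0\le u_1<u_2$,

$$\#\{(j,l):\varepsilon_j,\varepsilon_l\le Y,\ u_1<\varepsilon_l-\varepsilon_j<u_2\}\sim\rho^2(u_2-u_1)Y. \tag{12}$$

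Their theorem concerns the torus. Its spectrum consists of four copies of ours and $O(\sqrt Y)$ axial levels. By the Cauchy–Schwarz inequality, the axial levels contribute $o(Y)$ pairs.

Consider the measures

$$s\sum_{j<l}e^{-s(\varepsilon_j+\varepsilon_l)/2}\,\delta(u-\varepsilon_l+\varepsilon_j)\,du.$$

By Eq. (12), they converge to $\rho^2du$ on bounded intervals as $s\to0$. If $n_k$ counts the levels in $[k,k+1)$, Eq. (12) also gives $\sum_ke^{-sk}n_k^2\lesssim1/s$. Cauchy–Schwarz then bounds the mass of every unit interval uniformly. The right side of Eq. (5) is therefore asymptotic to $\rho^2\tilde\kappa(1)/s$.

Karamata's Tauberian theorem [18] states that a positive measure whose Laplace transform is asymptotic to $c/s$ has mass asymptotic to $cY$ on $[0,Y]$. The region $\Lambda<0$ contributes a bounded amount. Since $X\sim\rho Y$,

$$\lim_{X\to\infty}\frac1X\int_0^XC\,dN=\frac{\pi^3}{12\alpha_1\alpha_2}=C_S. \tag{13}$$

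The peaks and valleys thus compensate exactly, even when $k_BT$ is far below the level spacing. Equation (13) averages over real $N$. By Eq. (10), the average over integers differs from it asymptotically by at most $\pi^2/3$.

#### 2. Mean Heat Capacity in the Square

Let $\alpha_1=\alpha_2=\alpha$, and let $r(n)$ count the integer solutions of $n=i_1^2+i_2^2$. The level $\alpha^2n$ has degeneracy $D(n)=r(n)/4$, reduced by one if $n$ is a perfect square. Estermann's theorem [9] states that, for fixed $h\ge1$,

$$\sum_{n\le x}r(n)r(n+h)\sim E(h)\,x,\qquad E(h)=\frac8h\sum_{b|h}(-1)^{b+h}b. \tag{14}$$

Perfect squares contribute $o(x)$, so the corresponding sum for $D$ is asymptotic to $E(h)x/16$.

We also need a bound that is uniform in $h$. Taking the sum and difference of two representations gives integer vectors with $\mathbf u\cdot\mathbf v=h$ and lengths at most $2\sqrt{x+h}$. By symmetry, assume $|\mathbf v|\le|\mathbf u|$. The greatest common divisor $b$ of the components of $\mathbf u$ divides $h$, and there are $O((x+h)/b^2)$ such vectors $\mathbf u$. For each one, the possible $\mathbf v$ lie on a line with spacing $|\mathbf u|/b$, so there are at most $2b+1$ of them. Hence

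$$\sum_{n\le x}r(n)r(n+h)\lesssim(x+h)\sum_{b|h}\frac1b\lesssim(x+h)\ln(2h). \tag{15}$$

This permits dominated convergence in Eq. (5), whose right side is asymptotic to $(16\alpha^2s)^{-1}\sum_hE(h)\kappa(\alpha^2h)$. Karamata's theorem and $X\sim\pi Y/4\alpha^2$ give

$$\bar C\equiv\lim_{X\to\infty}\frac1X\int_0^XC\,dN=\frac1{4\pi}\sum_{h\ge1}E(h)\,\kappa(\alpha^2h). \tag{16}$$

Separating odd and even values of $h/b$ in Eq. (14) shows that

$$\sum_{h\ge1}E(h)h^{-z}=8\zeta(z)\zeta(z+1)(1-2^{-z}+4^{-z}).$$

By Mellin inversion, $4\pi\bar C$ is the integral of this function times $\tilde\kappa(z)\alpha^{-2z}dz/2\pi\mathrm i$ along $\operatorname{Re}z=2$. The integrand decays exponentially in vertical strips, so the contour can be moved left. The trivial zeros of $\zeta(z)$ cancel all poles of $\tilde\kappa$. Only $z=1$ and $z=0$ contribute, and

$$\bar C=\frac{\pi^3}{12\alpha^2}-\frac1\pi+O(\alpha^A)\qquad(\alpha\to0,\ \text{every }A>0). \tag{17}$$

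The first term is $C_S$. The mean deficit $k_B/\pi$ is independent of mass, size and temperature.

#### 3. Rare Peaks and Vanishing Typical Heat Capacity in the Square

Put $x=Y/\alpha^2$. According to the sampling rule, choose $n\le x$ with probability proportional to $D(n)$, and set $\Lambda=\alpha^2n+V$.

We use Theorem 2 of Holowinsky [11]. Let $\lambda_1,\lambda_2$ be nonnegative multiplicative functions bounded by the divisor function $\tau$. For fixed $0<\eta<1$, large $x$ and $0<|h|\le x$,

$$\sum_{n\le x}\lambda_1(n)\lambda_2(n+h)\lesssim\frac{x\,\tau(|h|)}{(\ln x)^{2-\eta}}\prod_{p\le x}\left(1+\frac{\lambda_1(p)}p\right)\left(1+\frac{\lambda_2(p)}p\right). \tag{18}$$

Take $\lambda_1=r/4$, and let $\lambda_2$ be the indicator of sums of two squares. The product over primes is $O((\ln x)^{3/2})$.

Set $H=(\ln x)^{1/2-2\eta}$ with $\eta$ small. The probability that a level exists at some $n+h$ with $0<|h|\le H$ is $O(H\ln H\,(\ln x)^{\eta-1/2})$, which tends to zero. When no such level exists, the choice $E=\alpha^2n$ in Eq. (3) gives

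$$C\le e^{|V|}\sum_{|h|>H}D(n+h)\,\alpha^4h^2e^{-\alpha^2|h|}.$$

By Eq. (15), the expectation of the sum is $O(e^{-\alpha^2H/2})$. Markov's inequality therefore gives $C\le He^{-\alpha^2H/3}$ with probability tending to one.

Only $o(x)$ integers below $x$ are sums of two squares, by Landau's theorem. Shells of bounded degeneracy thus contain a vanishing fraction of the states. It follows that $M_0\ge D(n)w(V)$ tends to infinity in probability, and Eq. (9) transfers the bound to integer $N$. Renaming $\eta$, we obtain, for every $\eta>0$,

$$C(N)\le\exp\!\big[-(\ln N)^{1/2-\eta}\big]\qquad\text{for almost all }N. \tag{19}$$

Moreover, $C/M_0\to0$ in probability. Its mean square is bounded, since $(C/M_0)^2\le M_4/M_0$. The middle expression in Eq. (10) is therefore $o(X)$, so **Eqs. (16) and (17) also hold for the average over integer $N$.**

The total heat capacity of a square thus tends to zero for almost all $N$ while keeping a positive mean. Its peaks must be unbounded, and a set of particle numbers of density zero carries the entire mean.

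### C. 3D Fermi Gas

Write $a_n=\alpha_n^2$. Call the box *commensurate* if $a_n=\omega A_n$ for positive integers $A_n$ with no common factor, and *incommensurate* otherwise. Define

$$\mathcal T=\{t:\ a_nt\in2\pi\mathbb Q\ \text{ for }n=1,2,3\}.$$

This set is $(2\pi/\omega)\mathbb Q$ in the first case and $\{0\}$ in the second.

#### 1. Frequencies That Survive at Large Particle Number

Let $\vartheta(z)=\sum_{j\ge1}e^{-zj^2}$ and $\Phi_k(z)=\int u^kw(u)e^{zu}du$. For $z=s+\mathrm it$ with $0<s\le1/2$,

$$\int M_k(\Lambda)e^{-z\Lambda}d\Lambda=\Phi_k(z)Z(z),\qquad Z(z)=\prod_{n=1}^3\vartheta(a_nz). \tag{20}$$

Integration by parts gives $|\Phi_k(z)|^2\lesssim(1+t^2)^{-1}$.

For a reduced fraction $b/q$ and $\operatorname{Re}\sigma>0$, the Poisson summation formula reads

$$1+2\vartheta\!\left(\sigma+\frac{2\pi\mathrm ib}{q}\right)=\sqrt{\frac\pi\sigma}\sum_{l\in\mathbb Z}\gamma_l\,e^{-\pi^2l^2/q^2\sigma},\qquad\gamma_l=\frac1q\sum_{j=1}^qe^{2\pi\mathrm i(lj-bj^2)/q}. \tag{21}$$

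The Gauss sums obey $|\gamma_l|\le\sqrt{2/q}$. We write $\gamma(2\pi b/q)$ for $\gamma_0$.

By Dirichlet's approximation theorem, every real $x$ equals $2\pi b/q+y$ with $q\le s^{-1/2}$ and $|y|\le2\pi\sqrt s/q$. For $\sigma=a_ns+\mathrm iy$, the real part of $1/q^2\sigma$ is bounded below by a positive constant. Equation (21) then gives

$$|\vartheta(a_ns+\mathrm ix)|\lesssim[q(s+|y|)]^{-1/2}.$$

For $B\ge1$, let $\mathcal M_B$ be the set of $x$ within $Bs$ of some $2\pi b/q$ with $q\le B$. Integrating the sixth power of the last bound, and summing over $b$ and $q$, gives

$$\int_0^{2\pi}|\vartheta(a_ns+\mathrm ix)|^6dx\lesssim s^{-2},\qquad\int_{[0,2\pi]\setminus\mathcal M_B}|\vartheta(a_ns+\mathrm ix)|^6dx\lesssim\frac{s^{-2}}B. \tag{22}$$

In the second integral, $q>B$ contributes $O(s^{-2}/B)$ and $|y|>Bs$ contributes $O(s^{-2}/B^2)$.

Call $t$ *resonant* if $|t|\le B$ and all three numbers $a_nt$ lie in $\mathcal M_B$. By periodicity, Eq. (22) and Hölder's inequality, nonresonant $t$ contribute $O(B^{-1/3}s^{-2})$ to $\int|\Phi_kZ|^2dt$.

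Let $\mathcal T_B$ consist of those $t\in\mathcal T$ for which $|t|\le B$ and each $a_nt/2\pi$ has denominator at most $B$. For fixed $B$, the centers of the three families of intervals are finite in number on any bounded range. Distinct centers are a fixed distance apart. For small $s$, every resonant $t$ therefore lies within $B's$ of $\mathcal T_B$, for any fixed $B'\ge B/\min_n a_n$.

Uniformly for $|t-t_0|\le B's$ with $t_0\in\mathcal T_B$, the terms $l\ne0$ in Eq. (21) are exponentially small. Hence

$$Z(s+\mathrm it)=K\,c(t_0)\,[s+\mathrm i(t-t_0)]^{-3/2}+o(s^{-3/2}),$$

where $K=\pi^{3/2}/(8\alpha_1\alpha_2\alpha_3)$ and $c(t)=\prod_n\gamma(a_nt)$. Now define

$$P_k^B(\Lambda)=\sum_{t_0\in\mathcal T_B}c(t_0)\,\Phi_k(\mathrm it_0)\,e^{\mathrm it_0\Lambda}. \tag{23}$$

The Laplace transform of $\rho P_k^B$, taken over $\Lambda>0$, is

$$K\sum_{t_0\in\mathcal T_B}c(t_0)\Phi_k(\mathrm it_0)[s+\mathrm i(t-t_0)]^{-3/2}.$$

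On the intervals $|t-t_0|\le B's$, its difference from Eq. (20) has squared integral $o(s^{-2})$. Outside them, its own squared integral is $O_B(s^{-2}/B'^2)$. Apply Plancherel's theorem with $s=1/Y$, let $Y\to\infty$, and then let $B'\to\infty$. The result is

$$\limsup_{Y\to\infty}\frac1{Y^2}\int_0^Y|M_k-\rho P_k^B|^2d\Lambda\lesssim B^{-1/3},\qquad k=0,1,2. \tag{24}$$

#### 2. Limit Distribution and Mean of the Heat Capacity

For an incommensurate box, $(P_0^B,P_1^B,P_2^B)$ is the constant vector $(1,0,\pi^2/3)$. Denote it by $(m_0,m_1,m_2)$.

For a commensurate box the $m_k$ are random. Let $\xi$ be uniform on the profinite integers $\hat{\mathbb Z}$, so that its residue modulo every $q$ is uniform. Put $Q(\mathbf y)=\sum_nA_ny_n^2$ and $c_\nu=c(2\pi\nu/\omega)$. The $c_\nu$ are the Fourier coefficients of the distribution of $Q(\mathbf y)$ for uniform $\mathbf y\in\hat{\mathbb Z}^3$.

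If $\nu$ has denominator $q$, then $|c_\nu|\lesssim q^{-3/2}$. The coefficients are therefore square summable, and this distribution has the density

$$g(\xi)=\sum_{\nu\in\mathbb Q/\mathbb Z}c_\nu e^{2\pi\mathrm i\nu\xi}\in L^2,\qquad g\ge0,\qquad\mathbb E g=1. \tag{25}$$

With $\theta$ independent and uniform on $[0,1)$, define

$$m_k(\xi,\theta)=\omega\sum_{n\in\mathbb Z}g(\xi+n)\,[\omega(n-\theta)]^k\,w\big(\omega(n-\theta)\big). \tag{26}$$

Poisson summation in $n$ turns Eq. (26) into the orthogonal series $\sum_{t\in\mathcal T}c(t)\Phi_k(\mathrm it)e^{\mathrm it\omega(\xi+\theta)}$. Its partial sum over $\mathcal T_B$ has the same distribution as the periodic function (23) over one period. This holds jointly in $k$.

In both cases, Eq. (24) now has two consequences.

- For $\Lambda$ uniform on $[0,Y]$, the vector $(M_0,M_1,M_2)/\rho$ converges in distribution to $(m_0,m_1,m_2)$, independently of $\Lambda/Y$.
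- The ratio $\int_0^YM_kM_l\,d\Lambda\big/\int_0^Y\rho^2d\Lambda$ tends to $\mathbb E(m_km_l)$.

In the commensurate case, the shift $\xi\mapsto\xi+1$ is ergodic. Almost surely, infinitely many $g(\xi+n)$ are thus positive. Hence in both cases $m_0$ and

$$R=\frac3{\pi^2}\left(m_2-\frac{m_1^2}{m_0}\right)$$

are almost surely positive.

We pass from $\Lambda$ to $N$ using $dN=M_0\,d\Lambda$. The second-moment bound makes this weight uniformly integrable. For any fixed $M$, the values of $N$ with $M_0\le M$ have measure at most $MY+O(1)=o(X)$. Equation (9) therefore allows rounding to integers. For every bounded continuous $F$,

$$\lim_{X\to\infty}\frac1X\sum_{N=1}^XF\!\left(\frac{C(N)}{C_S(N)}\right)=\mathbb E\,[m_0F(R)]. \tag{27}$$

By Eqs. (4) and (10), the ratio $\sum_{N\le X}C/\sum_{N\le X}C_S$ tends to $(3/\pi^2)\,\mathbb E(m_0m_2-m_1^2)$. The error in Eq. (10) is negligible because the denominator grows as $X^{4/3}$.

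For a commensurate box, insert Eq. (26) in the pair form (4). The sum over $n$ and the integral over $\theta$ combine into the integral that defines $\kappa$, giving

$$\lim_{X\to\infty}\frac{\sum_{N\le X}C}{\sum_{N\le X}C_S}=\frac{3\omega}{\pi^2}\sum_{h\ge1}\mathfrak S(h)\,\kappa(\omega h),\qquad\mathfrak S(h)=\sum_{\nu\in\mathbb Q/\mathbb Z}|c_\nu|^2e^{2\pi\mathrm i\nu h}. \tag{28}$$

For an incommensurate box, $m_0=R=1$. The ratio of the sums tends to one, and

$$\frac{C(N)}{C_S(N)}\to1,\qquad\frac1\rho\frac{dN}{d\Lambda}\to1\qquad\text{along almost all }N. \tag{29}$$

No Diophantine condition is required. Large-$N$ states at fixed confinement lie deep in the oscillatory region of Ref. [5]. Nevertheless, in these boxes both the relative heat capacity oscillations and the steps disappear for almost all $N$.

#### 3. Persistence of Oscillations in Commensurate Boxes

We now show that the distribution (27) of a commensurate box has support $[0,\infty)$ and no atoms. Since $m_0>0$, it is enough to prove this for $R$ without the weight $m_0$.

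By the Chinese remainder theorem, $g=\prod_pg_p$. The factor $g_p$ is the density of $Q$ on the $p$-adic integers, and these factors are independent with mean one. Write $g^{\le P}$ and $g^{>P}$ for the products over $p\le P$ and $p>P$. The bound on $c_\nu$ gives

$$\mathbb E(g-g^{\le P})^2+\mathbb E(g^{>P}-1)^2\lesssim1/P.$$

Let $A=A_1A_2A_3$, take $p\nmid2A$, and let $\chi_p$ be the Legendre symbol. The congruence $Q\equiv\xi\pmod p$ has $p^2+p\chi_p(-A\xi)$ solutions. The conditional mean of $g_p(\xi)$ given $\xi\bmod p$ is therefore $1+\chi_p(-A\xi)/p$. By Hensel's lemma, $g_p$ equals this value when $p\nmid\xi$.

Regard $G=(g(\xi+n))_{n\in\mathbb Z}$ as a random element of the sequence space with norm $\|G\|=\sum_n|G_n|e^{-\omega|n|/2}$. We claim that if $G^*$ lies in the support of $G$, so does $yG^*$ for every $y>0$. Fix $0<\eta<y/2$ and make the following choices.

1. Choose $H$ so that the part of $G^*$ with $|n|>H$ has norm below $\eta$.
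2. Let $G^{\le P}$ be formed from $g^{\le P}$. For all large $P$, the event $\|G^{\le P}-G^*\|<\eta$ has positive probability.
3. Every sufficiently large prime has $2H+1$ consecutive quadratic residues and $2H+1$ consecutive nonresidues [19]. For $p>P$, we can thus prescribe $\xi\bmod p$ so that $\chi_p(-A(\xi+n))$ has one chosen sign for all $|n|\le H$. Choose plus if $y\ge1$ and minus otherwise.
4. Since $\sum1/p$ diverges, for large $P$ there is a $P'$ such that $y'=\prod_{P<p\le P'}(1\pm1/p)$ is within $\eta$ of $y$. Prescribe the residues of step 3 for these primes.

The events in steps 2 and 4 are independent, so their intersection has positive probability. On it,

$$G_n=y'\,G_n^{\le P}\,g^{>P'}(\xi+n)\qquad(|n|\le H).$$

For $|n|>H$, the conditional mean of $G_n$ is at most $G_n^{\le P}\max(y',1/y')$. The conditional mean of $\|G-yG^*\|$ is thus $O(\eta+P^{-1/2})$, with a constant depending only on the box, $y$ and $G^*$. This bound can be made arbitrarily small, which proves the claim.

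Where $m_0>0$, the function $R$ is continuous in $(G,\theta)$ and homogeneous of degree one in $G$. It is also positive almost surely. Its support is therefore $[0,\infty)$.

To exclude atoms, let $\theta$ range over all real numbers in Eq. (26). For almost every $\xi$, the function $R(\xi,\theta)$ is real analytic in $\theta$, and $R(\xi+1,\theta)=R(\xi,\theta+1)$. An atom at $y$ would force $R(\xi,\cdot)\equiv y$ on a set of $\xi$ of positive probability. This set is shift invariant, so it has probability one. That contradicts the support just found.

Consequently, **in every commensurate box and at every temperature, each interval $0<y_1<C/C_S<y_2$ is attained by a set of particle numbers of positive density.** This density tends to zero as the interval shrinks to a point. The same proof, with $m_0$ in place of $R$, applies to the staircase slope $\rho^{-1}dN/d\Lambda$.

#### 4. Mean Heat Capacity in the Cube

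For the cube, $\omega=\alpha^2$. The classical Gauss sums give $|c_{b/q}|^2=q^{-3}$ for odd $q$, zero for $q\equiv2\pmod4$, and $8q^{-3}$ for $4\mid q$. Summing over $b$ in Eq. (28) produces Ramanujan sums, whose Dirichlet series in $h$ is $\zeta(z)\sum_{l|q}\mu(q/l)\,l^{1-z}$, with $\mu$ here the Möbius function.

The remaining sum over $q$ is an Euler product. Its factors are

$$\frac{1-p^{-3}}{1-p^{-2-z}}\quad(p\text{ odd}),\qquad\frac{1-2^{-1-z}+2^{-1-2z}}{1-2^{-2-z}}\quad(p=2).$$

Hence

$$\sum_{h\ge1}\mathfrak S(h)h^{-z}=\frac{8\,\zeta(z)\zeta(z+2)}{7\zeta(3)}\left(1-2^{-1-z}+2^{-1-2z}\right). \tag{30}$$

Let $\sigma_{-2}(h)=\sum_{l|h}l^{-2}$, with value zero at noninteger arguments. Equation (28) becomes

$$\lim_{X\to\infty}\frac{\sum_{N\le X} C}{\sum_{N\le X} C_S}=\frac{24\alpha^2}{7\pi^2\zeta(3)}\sum_{h\ge1}\left[\sigma_{-2}(h)-\tfrac12\sigma_{-2}\!\left(\tfrac h2\right)+\tfrac12\sigma_{-2}\!\left(\tfrac h4\right)\right]\kappa(\alpha^2h). \tag{31}$$

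The contour shift used for Eq. (17) now encounters only $z=1$ and $z=-1$. As $\alpha\to0$, the mean ratio is

$$1-\frac{2\alpha^4}{7\pi^2\zeta(3)}+O(\alpha^A)\qquad\text{for every }A>0. \tag{32}$$

The relative deficit therefore falls as $T^{-2}$. In Eqs. (17) and (32), the limit $X\to\infty$ is taken first.

#### 5. Dependence on Domain Size

Deform a commensurate box by replacing $a_n$ with $a_n(1+\delta_n)$, where the $\delta_n$ depend on $X$ and tend to zero. The bounds (22) and Weyl's law are uniform under this change.

If $Y\delta_n\to0$ for every $n$, the argument of each theta function changes by $o(s)$ on the resonant intervals. Equation (24) is unchanged, so Eqs. (27) and (28) hold with the limits of the undeformed box.

Suppose instead that $Y|\delta_n-\delta_{n'}|\to\infty$ for some pair of directions. A resonance near $t_0\ne0$ would require $t(1+\delta_n)=t_0+O(s)$ in both directions. This gives $\delta_n-\delta_{n'}=O(1/Y)$, a contradiction. Only $t_0=0$ survives, and $C/C_S\to1$ for a fraction of $N\le X$ tending to one.

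Since $Y\sim E_F/k_BT$, the commensurate behavior occupies a range of relative deformations of order $k_BT/E_F$.

## III. Possibility of Experimental Verification

The averages above correspond to sweeping the particle number, for example with a gate, at fixed temperature and size. Equation (5) can be compared with such a sweep using only level positions, without locating individual peaks.

At the value $\alpha=3$ used in Ref. [4], the term $h=1$ dominates Eqs. (16) and (31), and $\kappa(9)\approx0.0700$. The square then has a limiting mean heat capacity of about $0.045\,k_B$, compared with the Sommerfeld value $0.287\,k_B$. The cube retains about $18\%$ of its Sommerfeld value.

For the cube at large $N$, changing one side by a small relative amount well above $k_BT/E_F$ restores the Sommerfeld value. This increases the mean electronic heat capacity by a factor of about $5.5$, and so quantifies the control of thermal storage by shape proposed in Ref. [4]. Observing it requires side ratios accurate to better than $k_BT/E_F$, and level broadening below $k_BT$.

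## IV. Conclusion

The heat capacity of an ideal Fermi gas, integrated over particle number, is exactly a two-level quantity. Its mean follows the Sommerfeld law in Diophantine rectangles. In the square, rare unbounded peaks carry a mean that is known in closed form. In three dimensions, the discrete nature found by Aydin and Sisman persists at arbitrarily large particle number in commensurate boxes, with the distribution (27). In all other boxes it disappears, relative to the continuum value, for almost all particle numbers.

These results use the grand canonical heat capacity at fixed mean particle number, as in Ref. [4]. The large-$N$ laws concern averages and densities. They give no convergence rate and do not describe every individual $N$. In two dimensions, commensurate rectangles other than the square and rectangles with Liouville squared aspect ratio have not been treated.
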